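# One identity and one exchange: a short proof that local approximations compose

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chawla, Christou, Harlev and Scully proved that, in matroid selection with costly information, local α-approximations for the individual Markov decision processes compose into a global α-approximation. We give a short, self-contained proof that covers minimization and maximization at once. The lower bound on the optimum, the index theorem for Markov chains, and the composition step all come from one identity for Whittle's potential. The matroid enters through a single exchange. The proof uses no cost amortization, no coupling, and no analysis of a policy's run.

## 1. The theorem

A *process* is a finite acyclic Markov decision process (MDP) with a start state. Each state $s$ either is *terminal*, with a value $v(s)\in\mathbb R$, or has a nonempty finite set of actions. An action $a$ costs $c_a\ge 0$ and leads to a random state $t$. We write $\mathbb E_{t\sim a}$ for the average over $t$. A *chain* is a process with exactly one action at each non-terminal state.

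An instance consists of independent processes $M=(M_1,\dots,M_n)$ and a nonempty family $\mathcal F\subseteq 2^{[n]}$ of feasible sets. At each step, a policy either takes an action in one process, or stops and selects a feasible set whose processes are all in terminal states. It pays the costs of all its actions and the values of the selected states. Let $\mathrm{OPT}(M)$ be the least expected payment.

The *curve* $f_s(y)$ is the optimal cost of choosing between one process in state $s$ and an outside option of cost $y\in\mathbb R$:

$$
f_s(y)=\begin{cases}\min\{y,\ v(s)\} & \text{if $s$ is terminal},\\[2pt]
\min\big\{y,\ \min_a\,\big(c_a+\mathbb E_{t\sim a}f_t(y)\big)\big\} & \text{otherwise.}\end{cases}\tag{1}
$$

The curve of a process is the curve of its start state.

> **Theorem 1.** Let $\mathcal F$ be the bases, the independent sets, or the spanning sets of a matroid, and let $\alpha>0$. Let $M_1,\dots,M_n$ be processes and $C_1,\dots,C_n$ be chains such that
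> $$f_{C_i}(\alpha y)\le \alpha f_{M_i}(y)\qquad\text{for all $i$ and all $y\in\mathbb R$.}$$
> Then $\mathrm{OPT}(C)\le\alpha\,\mathrm{OPT}(M)$.

This contains the main theorem of Chawla, Christou, Harlev and Scully [CCHS]. There, $C_i$ is the chain obtained from $M_i$ by a *commitment*, which fixes a distribution over actions at each state. Costs and transitions are averaged accordingly.

- **Minimization** (their Theorem 4.1). Take nonnegative values, spanning sets, and $\alpha\ge1$. The hypothesis is their definition of α-local approximation. The conclusion says that the commitment gap is at most α.
- **Maximization** (their Theorem A.5). Take independent sets and $\alpha\le 1$, and negate the terminal rewards. The optimal utility is then $-\mathrm{OPT}$, and the utility curve is $y\mapsto -f_s(-y)$. Both inequalities in Theorem 1 reverse, which gives their statement.

The formal model of [CCHS] accepts elements one at a time. This does not change the optimum. Accepting reveals nothing, so it can be postponed to the end, and conversely a selected set can be accepted element by element.

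## 2. Previous proofs and what is new

**The proof in [CCHS]** has three separate parts.

1. *An exact formula for chains* (their Theorem 3.2). Action costs are amortized over trajectories by water filling. An index policy is then shown to pay every cost share and to finish with a basis of least amortized cost.
2. *A lower bound for MDPs* (their Theorem 3.4). For every deterministic commitment, they recursively build a randomized amortization whose distribution does not depend on the commitment (Lemma 3.5). This needs a coupling theorem for second-order stochastic dominance (Lemma 3.6). A conditioning argument then passes from commitments to adaptive policies.
3. *A comparison of the two expressions*, replacing one process at a time.

**Other known proofs** treat special cases or individual parts.

- The potential used below, and the idea of testing it against the Bellman equation, are due to Whittle [Wh]. The resulting bound for discounted superprocesses is proved in [BS, HR]. Scully and Terenin [ST, Appendix A] give a probabilistic version of Whittle's proof of the index theorem and note that the approach extends to MDPs.
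- Scully and Doval [SD] introduced local approximation and its interpretation by scaling. For Pandora's boxes with optional inspection, they proved the lower bound by a submartingale argument, extended it to combinatorial constraints, and gave the replacement argument. For part 1 they invoke Weitzman [We] and Singla [Si].
- Part 1 goes back to [Gi, We, DTW] for a single item. For matroids it is due to Singla [Si] for boxes and to Gupta, Jiang, Scully and Singla [GJSS] for chains. These proofs use amortized costs in the style of [KWW].

The ex ante methods of [BLW, CCD] give constant factors for maximization, but do not give Theorem 1.

**What is new.** The contribution is the proof. Even if one extends the argument of [Wh, SD] to replace part 2, the matroid index theorem remains as a separate argument. Its proofs in [Si, GJSS, CCHS] construct surrogate costs along trajectories, show that a policy pays them exactly, and match the policy's entire run with a run of the greedy algorithm. These pathwise surrogates must then be identified with the ones defined by the curves.

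We remove that whole argument. Surrogates are defined once, from the slopes of the curves, and are never coupled to a trajectory. Parts 2 and 3 are read off from identity (4) below. Part 1 is the equality case of the same computation, and it reduces to the one-line inequality (6). To my knowledge, this derivation of the matroid case, and the resulting single proof of all three parts, are new.

Inequality (6) is a substitutes property. For the connection between gross substitutes and index rules in bundle search, see [UPR].

## 3. The proof

For a vector $w$, write $w(S)=\sum_{j\in S}w_j$. We abbreviate $S\cup\{i\}$ and $S\setminus\{i\}$ to $S+i$ and $S-i$.

### 3.1 Surrogates

Backward induction in (1) shows that $f_s$ is concave and piecewise linear with finitely many pieces. It also shows that $f_s$ is constant for large $y$ and, since $c_a\ge0$, equals $y$ for sufficiently negative $y$.

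So the slope of $f_s$ falls from 1 to 0. Let the *surrogate* $W_s$ be a random variable whose probability of being $w$ is the drop in slope at $w$. Then

$$
f_s(y)=\mathbb E\min\{y,W_s\},\tag{2}
$$

because the two sides have the same slopes and agree for very negative $y$. We also allow $y=+\infty$, where $f_s$ takes its final constant value.

Let the *index* $g_s$ be the least possible value of $W_s$. At a terminal state, $W_s=g_s=v(s)$.

For $y>g_s$, equation (2) gives $f_s(y)<y$. Hence, if $s$ is non-terminal and has only one action $a$, then (1) and continuity give

$$
f_s(y)=c_a+\mathbb E_{t\sim a}f_t(y)\qquad\text{for all } y\ge g_s.\tag{3}
$$

### 3.2 The identity

For a tuple of states $x=(x_1,\dots,x_n)$, take independent $W_j\sim W_{x_j}$ and define

$$
\Phi(x)=\mathbb E\min_{S\in\mathcal F}W(S).
$$

Fix an element $i$ that lies in some feasible set. With the convention $\min\emptyset=+\infty$, put

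$$
A=\min_{S\in\mathcal F:\ i\in S}W(S-i),\qquad Y=\min_{T\in\mathcal F:\ i\notin T}W(T)\ -\ A .
$$

Then $\min_{S\in\mathcal F}W(S)=A+\min\{Y,W_i\}$, and $(A,Y)$ is a function of $(W_j)_{j\ne i}$ alone. Averaging over $W_i$ with (2) gives

$$
\boxed{\ \Phi(x)=\mathbb E\big[A+f_{x_i}(Y)\big],\quad\text{where the law of $(A,Y)$ does not depend on $x_i$.}\ }\tag{4}
$$

If $i$ lies in no feasible set, then $\Phi$ does not depend on $x_i$, and the inequalities that we derive from (4) hold trivially for $i$.

### 3.3 The exchange property

We need one standard fact about matroids, a form of symmetric exchange [Br].

**Lemma 2.** The independent sets, the bases, and the spanning sets of a matroid each have the following *exchange property*. If $S,T\in\mathcal F$ and $i\in S\setminus T$, then there is $J\subseteq T\setminus S$ such that $(S-i)\cup J$ and $(T+i)\setminus J$ are both in $\mathcal F$.

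*Proof.* Let $S$ and $T$ be independent. If $T+i$ is independent, take $J=\emptyset$. Otherwise let $K$ be the unique circuit in $T+i$. Since $K-i$ spans $i$ and $S-i$ does not, some $j\in K-i$ is outside the span of $S-i$. Take $J=\{j\}$.

For bases only the second case occurs, and it preserves cardinalities. Spanning sets are the complements of the independent sets of the dual matroid. The exchange property survives complementation, with the roles of $S$ and $T$ swapped. ∎

### 3.4 The Bellman equation

Let $V(x)$ be the optimal expected cost from $x$, and let $x^{i\to t}$ be $x$ with $x_i$ replaced by $t$. Let $\mathrm{stop}(x)$ be the least total value of a feasible set whose members are all terminal, or $+\infty$ if there is none. Then $V=\mathcal BV$, where

$$
(\mathcal BU)(x)=\min\Big\{\mathrm{stop}(x),\ \min_{i,\ a\text{ at }x_i}\big(c_a+\mathbb E_{t\sim a}U(x^{i\to t})\big)\Big\}.
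$$

By backward induction, $U\le\mathcal BU$ implies $U\le V$, and $U=\mathcal BU$ implies $U=V$.

**Proposition 3.**

(a) For all processes and every $\mathcal F$, we have $\Phi\le V$.

(b) If all processes are chains and $\mathcal F$ has the exchange property, then $\Phi=V$.

*Proof.* (a) Terminal states have $W_j=v(x_j)$, so $\Phi(x)\le\mathrm{stop}(x)$. For an action $a$ at $x_i$, identity (4) gives

$$
c_a+\mathbb E_{t\sim a}\Phi(x^{i\to t})-\Phi(x)
=\mathbb E\big[c_a+\mathbb E_{t\sim a}f_t(Y)-f_{x_i}(Y)\big].\tag{5}
$$

The right side is nonnegative by (1). Thus $\Phi\le\mathcal B\Phi$.

(b) It remains to show that $(\mathcal B\Phi)(x)\le\Phi(x)$ for every $x$. Write $g_j=g_{x_j}$, so that $W_j\ge g_j$ always. Choose $S\in\mathcal F$ minimizing $g(S)$.

If all members of $S$ are terminal, then $\mathrm{stop}(x)\le g(S)\le\Phi(x)$, and we are done.

Otherwise take any non-terminal $i\in S$. We claim that $Y\ge g_i$ for every outcome of $W$. This is clear if $Y=+\infty$. If not, let $T$ attain the minimum in the definition of $Y$, and take $J$ from the exchange property. Then

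$$
Y\ \ge\ W(J)\ \ge\ g(J)\ \ge\ g_i.\tag{6}
$$

The first inequality holds because $(T+i)\setminus J$ is feasible, so $A\le W(T)-W(J)$. The last holds because $(S-i)\cup J$ is feasible and $S$ minimizes $g$.

By (3), the right side of (5) is therefore zero for this $i$ and its unique action. Hence $(\mathcal B\Phi)(x)\le\Phi(x)$. ∎

### 3.5 Proof of Theorem 1

Let $\alpha M_i$ be $M_i$ with all costs and values multiplied by α. Then $f_{\alpha M_i}(\alpha y)=\alpha f_{M_i}(y)$, so the hypothesis says that $f_{C_i}\le f_{\alpha M_i}$ pointwise.

By (4), replacing one curve by a pointwise larger one cannot decrease $\Phi$. Doing this for $i=1,\dots,n$ gives $\Phi(C)\le\Phi(\alpha M)$, where $\Phi$ is evaluated at the start states. By Lemma 2 and Proposition 3,

$$
\mathrm{OPT}(C)=\Phi(C)\le\Phi(\alpha M)\le\mathrm{OPT}(\alpha M)=\alpha\,\mathrm{OPT}(M).\qquad\blacksquare
$$

## 4. Further consequences

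Nothing in this section is needed for Theorem 1.

**The intermediate theorems.** Proposition 3(a) is the bound on the optimum in Theorems 3.4 and A.4 of [CCHS]. Proposition 3(b) is the formula for the optimal value in their Theorems 3.2 and A.2. We neither use nor reprove their water-filling construction or their calculations for particular Pandora's box variants.

**An efficient policy.** The proof of Proposition 3(b) names an optimal move at every state. So the following policy achieves $\mathrm{OPT}(C)$:

> Find a feasible set of least total index. If it has a non-terminal member, advance any such member and repeat. Otherwise select the set.

The set is found by the matroid greedy algorithm. By (2) and (3), every breakpoint of a curve in a chain is the index of some state of that chain. Hence (1) computes all indices in polynomially many arithmetic operations.

The usual Gittins rule, which accepts elements one at a time, is optimal for the same reason. If $R$ has been accepted so far, apply the proof to $\{S\in\mathcal F:R\subseteq S\}$, which inherits the exchange property. The next greedy choice $i$ lies in a set of least total index in this family. If $i$ is non-terminal, advancing it is optimal. If $i$ is terminal, the derivation of (6) gives $Y\ge W_i$, so accepting $i$ does not change $\Phi$.

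**Unequal factors and additive errors.** Suppose that $f_{C_i}(\alpha_i y)\le\alpha_if_{M_i}(y)+\varepsilon_i$ for all $y$, with $\alpha_i>0$ and $\varepsilon_i\ge0$. By (4), the $i$-th replacement in Section 3.5 loses at most $\varepsilon_i$. Therefore

$$
\mathrm{OPT}(C)\le\mathrm{OPT}(\alpha_1M_1,\dots,\alpha_nM_n)+\sum_i\varepsilon_i .
$$

**Arbitrary constraints and set costs.** Appendix B of [CCHS] allows any $\mathcal F$ and an extra cost $h(S)$ for selecting $S$. Add the set cost inside the minima defining $\mathrm{stop}$, $\Phi$, $A$ and $Y$, and call the new potential $\Phi_h$. Identity (4) and the proof of Proposition 3(a) are unchanged, which proves their Theorem B.1. If $h\le\alpha h$, we also get

$$
\Phi_h(C)\le\Phi_h(\alpha M)\le\Phi_{\alpha h}(\alpha M)=\alpha\,\Phi_h(M).
$$

This is their Theorem B.2 for nonnegative set costs or rewards. Some sign condition is necessary, as a very negative constant $h$ shows when $\alpha>1$. Their corollary for frugal constraints combines these two theorems with a result quoted from [GJSS], and that step is unchanged.

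**Cycles.** The technique of [CCHS] relies on acyclicity. For Theorem 1 it is enough that each finite process reaches a terminal state almost surely, however its actions are chosen.

To see this, we use a standard fact [BT]. In a finite MDP where every policy terminates almost surely, some deterministic stationary policy is optimal, and iterating the Bellman operator from any function converges to the optimal cost.

It follows that $f_s$ satisfies (1) and is a minimum of finitely many affine functions with slopes in $[0,1]$, one of which is constant. Also $f_s(y)=y$ when $y$ is below all terminal values. So Section 3.1 applies. The two implications before Proposition 3 follow by iterating the monotone operator $\mathcal B$. Acyclicity was used nowhere else in Section 3.
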